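\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\LR}{\mathcal L}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\dm}{\delta_{1,m}}
\newcommand{\pp}[1]{\frac{\partial}{\partial #1}}

\title{The PDE for non-intersecting Brownian motions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ Brownian particles start together, avoid each other, and arrive at
time $1$ in $p$ groups at $p$ prescribed points. Adler, Del\'epine, van
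Moerbeke and Vanhaecke proved that the probability of finding all particles in
given windows at $m$ given times solves a non-linear PDE, the vanishing of a
``near-Wronskian'' of size $p+1$. Their proof uses the multi-component KP
hierarchy and Virasoro constraints in infinitely many auxiliary variables.

This note gives a short, self-contained proof for all $m$ and $p$. It uses
three auxiliary parameters, Jacobi's determinant identity and an affine change
of variables. It also exhibits a null vector of the near-Wronskian matrix,
built from the probabilities with one particle more and one particle less.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1(t)<\dots<x_N(t)$ be Brownian motions with transition density
$(\pi t)^{-1/2}e^{-(y-x)^2/t}$, conditioned not to meet for $0<t<1$. They all
start at $0$, and $n_\ell\geq1$ of them arrive at $\beta_\ell$ at time $1$,
where $\beta_1<\dots<\beta_p$ and $n_1+\dots+n_p=N$. Fix times
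$0=t_0<t_1<\dots<t_m<t_{m+1}=1$ and non-empty windows
$\tilde E_1,\dots,\tilde E_m$. Each window is a finite disjoint union of closed
intervals of positive, possibly infinite, length. The object of this note is
the \emph{transition probability}
\begin{equation}\label{prob}
 \BP_n:=\BP\bigl(x_i(t_k)\in\tilde E_k\text{ for all }1\leq i\leq N,\
 1\leq k\leq m\bigr),\qquad n=(n_1,\dots,n_p).
\end{equation}
With $\lambda_k:=\bigl(\frac2{t_k-t_{k-1}}+\frac2{t_{k+1}-t_k}\bigr)^{1/2}$, it
is a function of the new variables
\begin{equation}\label{change}
 E_k:=\lambda_k\tilde E_k,\qquad
 c_k:=\frac{2}{\lambda_k\lambda_{k+1}(t_{k+1}-t_k)}\ \ (k<m),\qquad
 b_\ell:=\frac{2\beta_\ell}{\lambda_m(1-t_m)} .
\end{equation}
In these variables it is also the probability that a chain of $m$ Gaussian
Hermitian matrices, with couplings $c_k$ and an external source with
eigenvalues $b_\ell$, has its spectra in $E_1,\dots,E_m$. We write
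$\BE:=E_1\times\dots\times E_m$.

PDEs for such probabilities were found for one target by Adler and van Moerbeke
\cite{AM99,AM05} and by Wang \cite{Wang}, and for two targets in
\cite{AM07,AM06}. The equation for arbitrary $m$ and $p$ is the main result of
Adler, Del\'epine, van Moerbeke and Vanhaecke \cite{ADMV}, who go on to apply
it to the Pearcey process with inliers. For several starting points, see
\cite{AMVs}. These works deform the probability into a tau function of an
integrable hierarchy and then remove the added variables by Virasoro
constraints. The authors of \cite{ADMV} ask for a derivation by more
conventional, probabilistic means. We give an elementary one, in which every
deformation is again a probability for Brownian paths, although one step
remains an identity between determinants.

\medskip
We keep the \textbf{notation} of \cite{ADMV}.

(i) $\J$ is the inverse of the symmetric tridiagonal $m\times m$ matrix with
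diagonal entries $-1$ and off-diagonal entries $c_1,\dots,c_{m-1}$.

(ii) If $E$ has finite boundary points $z_i$, then
$\pl_E:=\sum_i\pl/\pl z_i$ and $\vr_E:=\sum_iz_i\,\pl/\pl z_i$.

(iii) Given real numbers $\kappa_1,\dots,\kappa_p$ with
$\sum_\ell\kappa_\ell=1$, put, for $1\leq\ell\leq p$,
\begin{equation}\label{ops}
\begin{aligned}
 \pl_b^{(\ell)}&:=\sum_{i=1}^p(\kappa_\ell-\delta_{\ell,i})\pp{b_i},&
 \vr_b&:=\sum_{i=1}^pb_i\pp{b_i},\\
 \pl_0&:=\sum_{k=1}^m\J_{1k}\pl_{E_k},&
 \vr_0&:=\vr_{E_1}-\dm\vr_b-c_1\pp{c_1},\\
 \pl_\ell&:=\pl_b^{(\ell)}-\kappa_\ell\sum_{k=1}^m\J_{mk}\pl_{E_k},\qquad&
 \vr_m&:=\vr_{E_m}-\vr_b-c_{m-1}\pp{c_{m-1}} .
\end{aligned}
\end{equation}
The terms in $c$ are absent when $m=1$. Note that
$\sum_\ell\pl_b^{(\ell)}=0$.

In \cite{ADMV} the targets are confined to the hyperplane
$\sum_\ell\kappa_\ell b_\ell=0$. The vector fields $\pl_b^{(\ell)}$ and $\vr_b$
are tangent to it. In the coordinates $b_1,\dots,b_{p-1}$ used there, their
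restrictions are the same sums stopped at $i=p-1$, which are the operators of
\cite{ADMV}. We therefore let $b_1,\dots,b_p$ vary freely; the statements of
\cite{ADMV} follow by restriction.

\begin{theorem}[{\cite[Theorem 1.1]{ADMV}}]\label{main}
Write ${}':=\pl_0$ and define, for $1\leq\ell\leq p$,
\begin{align*}
 F_\ell&:=-\pl_0\pl_\ell\ln\BP_n-n_\ell\J_{1m},\\
 H^{(1)}_\ell&:=\bigl(\kappa_\ell(\dm-\vr_m)\pl_0
      +2\J_{1m}\pl_b^{(\ell)}\bigr)\ln\BP_n+C_\ell,\\
 H^{(2)}_\ell&:=\bigl(\dm-\vr_0+2\J_{1m}b_\ell\pl_0\bigr)\pl_\ell\ln\BP_n,\\
 C_\ell&:=2n_\ell\J_{1m}\Bigl(\J_{mm}b_\ell
      -\sum_{i\neq\ell}\frac{n_i}{b_\ell-b_i}\Bigr),
\end{align*}
and
\begin{equation}\label{G}
 G_0:=0,\qquad G_{k+1}:=G_k'+\sum_{\ell=1}^pF_\ell^{(k)}
 \Bigl(\pl_0\frac{H_\ell^{(1)}}{F_\ell}
      -\pl_\ell\frac{H_\ell^{(2)}}{F_\ell}\Bigr).
\end{equation}
Then
\begin{equation}\label{PDE}
 \det\begin{pmatrix}
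  F_1&\dots&F_p&G_0\\
  F_1'&\dots&F_p'&G_1\\
  \vdots&&\vdots&\vdots\\
  F_1^{(p)}&\dots&F_p^{(p)}&G_p
 \end{pmatrix}=0 .
\end{equation}
There is also a final condition. Let $t_m\to1$ with the other data in
\eqref{prob} fixed. Then $\BP_n\to0$ if $\tilde E_m$ misses one of the
$\beta_\ell$. In this limit $|b_\ell|\to\infty$ when $\beta_\ell\neq0$ and, for
$m>1$, one has $c_{m-1}\asymp\sqrt{1-t_m}$ and $c_{m-1}b_\ell=O(1)$.
\end{theorem}

We prove \eqref{PDE} by writing the last column as an explicit combination of
the others. Let $n\pm e_\ell$ be $n$ with $n_\ell$ replaced by $n_\ell\pm1$. A
target that receives no particle is dropped, and $\BP_0:=1$.

\begin{theorem}\label{null}
One has
$F_\ell=-n_\ell\J_{1m}\,\BP_{n+e_\ell}\BP_{n-e_\ell}/\BP_n^2>0$, so the
quotients in \eqref{G} are always defined. For every $k\geq0$,
\begin{equation}\label{U}
 G_k=-\sum_{\ell=1}^pU_\ell F_\ell^{(k)},\qquad\text{where}\quad
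 U_\ell:=\frac{H^{(1)}_\ell}{F_\ell}
 +\pl_\ell\ln\frac{\BP_{n+e_\ell}}{\BP_{n-e_\ell}}
 +\frac{C_\ell}{n_\ell\J_{1m}} .
\end{equation}
\end{theorem}

For a single time, write $E:=E_1$ and $\vr:=\vr_E-\vr_b$. Then $\J=-1$,
$\pl_0=-\pl_E$ and $\pl_\ell=\pl_b^{(\ell)}+\kappa_\ell\pl_E$.

\begin{corollary}[{\cite[Corollary 1.2]{ADMV}}]\label{one}
For $m=1$, equation \eqref{PDE} also holds with ${}':=\pl_E$, provided the
bracket in \eqref{G} is replaced by
$\pl_E(\bar H^{(1)}_\ell/F_\ell)-\pl_b^{(\ell)}(H^{(2)}_\ell/F_\ell)$, where
\[
 \bar H_\ell^{(1)}:=\bigl(-\kappa_\ell\pl_E\vr
   +(\kappa_\ell(\vr-1)+2)\pl_\ell\bigr)\ln\BP_n
 -2n_\ell\Bigl((1-\kappa_\ell)b_\ell
   +\sum_{i\neq\ell}\frac{n_i}{b_\ell-b_i}\Bigr).
\]
\end{corollary}

\noindent\textbf{The method, and earlier work.}
The proof is short because it needs a formula only for the \emph{sum} of the
$H^{(1)}_\ell$. So the targets need not be deformed separately, and three
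parameters that keep the model Gaussian are enough. The deformed probability is
invariant under translations and dilations. This turns $\pl_0$, $\pl_\ell$,
$\vr_0$, $\vr_m$ into plain partial derivatives, in the same way for every $m$.
The lower-order terms in Theorem \ref{main} come from comparing one set of
identities with its special case $\BE=\BR^m$. No derivative of $\J$ is
computed, and no Wronskian is assumed to be non-zero.

The ingredients have known antecedents. The identities of Section
\ref{sec:jacobi} are the first equations of the hierarchy that Adler, van
Moerbeke and Vanhaecke \cite{AMV} derive from multiple orthogonal polynomials
and that \cite{ADMV} quotes. Obtaining equations of Toda type from Jacobi's
identity goes back to Darboux and is standard in Hirota's method \cite{HOS}.
Quastel and Rodriguez \cite[Proposition 4.2]{QR} do this for Brownian bridges
in a potential; their Toda equation corresponds to the case $p=1$ of the
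formula for $F_\ell$ in Theorem \ref{null}. Ratios of neighbouring tau
functions also serve as unknowns in Rumanov's work \cite{Ru} on two coupled
matrices. The invariance in Section \ref{sec:affine} is what underlies the two
lowest Virasoro constraints. Finally, the Appendix adds one parameter to the
formula in the appendix of \cite{ADMV}, and the closing induction of Section
\ref{sec:pde} is a shortened form of \cite[Proposition 6.2]{ADMV}.

None of these results is assumed below. We use only the Karlin--McGregor
formula and three classical determinant formulas (Andr\'eief, Jacobi, confluent
Vandermonde), each recalled where it is needed.

\section{Non-intersecting Brownian motions and a moment determinant}

By the Karlin--McGregor formula \cite{KM}, the joint density of the positions
at times $t_1,\dots,t_m$ is proportional to a product of $m+1$ determinants of
transition densities, one for each interval $[t_k,t_{k+1}]$. Coinciding end
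points are defined by a limit, in which the corresponding rows of the first and
last determinants become successive derivatives. In the variables
$v_{k;\alpha}=\lambda_kx_\alpha(t_k)$, the density is thus proportional to
\begin{equation}\label{density}
 \det\bigl(v_{1;\alpha}^{\,j}\bigr)\,
 \prod_{k=1}^{m-1}\det\bigl(e^{c_kv_{k;\alpha}v_{k+1;\alpha'}}\bigr)\,
 \det\bigl(v_{m;\alpha}^{\,i}e^{b_\ell v_{m;\alpha}}\bigr)\,
 \prod_{k,\alpha}e^{-v_{k;\alpha}^2/2}.
\end{equation}
Here $1\leq\alpha,\alpha'\leq N$ and $0\leq j<N$, while $(\ell,i)$ runs in
lexicographic order over the $N$ pairs with $1\leq\ell\leq p$,
$0\leq i<n_\ell$. The expression is symmetric in $v_{k;1},\dots,v_{k;N}$ for
each $k$, so the ordering of the particles may be dropped. A real-analytic
probability density is positive almost everywhere; hence $\BP_n>0$.

The matrix $-\J$ is positive definite: by \eqref{density} with $N=1$, it is the
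covariance matrix of one rescaled bridge. By the cofactor formula,
$-\J_{1m}=c_1\cdots c_{m-1}\det(-\J)>0$.

Introduce three small parameters $a,r,s$ and put, for $w\in\BR^m$ and
$b\in\BR$,
\begin{equation}\label{Phi}
 \Phi(w,b):=\tfrac12\langle\J^{-1}w,w\rangle+aw_1+bw_m+rw_1^2+sw_m^2,
\end{equation}
\begin{equation}\label{tau}
 \tau_n:=\det\Bigl(\int_{\BE}w_1^{\,j}\,w_m^{\,i}\,
   e^{\Phi(w,b_\ell)}\,dw\Bigr)_{(\ell,i),\,j},
 \qquad Z_n:=\tau_n\big|_{\BE=\BR^m}.
\end{equation}
The rows with a given $\ell$ form the \emph{block} $\ell$, and the empty
determinant is $1$. These functions are smooth in all variables. Let $\LR$ be
the locus $a=r=s=0$. Integrate \eqref{density} over $E_1^N,\dots,E_m^N$ in
turn, each time using Andr\'eief's identity
\[
 \int\det\bigl(f_i(v_\alpha)\bigr)\det\bigl(g_j(v_\alpha)\bigr)
 \prod_{\alpha=1}^Nd\mu(v_\alpha)=N!\,\det\Bigl(\int f_ig_j\,d\mu\Bigr).
\]
The result is $(N!)^m\tau_n|_\LR$. Thus, on $\LR$,
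\begin{equation}\label{ratio}
 \BP_n=\tau_n/Z_n ,
\end{equation}
and we take \eqref{ratio} as the definition of $\BP_n$ near $\LR$. The Appendix
shows that, for $r=s=0$,
\begin{equation}\label{Z}
 Z_n=K_n(c)\prod_{i<j}(b_j-b_i)^{n_in_j}\prod_{\ell=1}^p
 e^{-\frac{n_\ell}2(\J_{11}a^2+2\J_{1m}ab_\ell+\J_{mm}b_\ell^2)},
\end{equation}
where $K_n(c)>0$ depends only on $n$ and $c$. In particular $\tau_n>0$ near
$\LR$. All of this applies equally to $n\pm e_\ell$.

\begin{remark}
The three parameters move the ends of the paths. Keep the $\lambda_k$ fixed,
and let the paths start at the point $\xi$ at time $\theta$ and finish at time
$T$. Then \eqref{ratio} is still the probability \eqref{prob}, with
$b_\ell=2\beta_\ell/(\lambda_m(T-t_m))$ and
\[
 a=\frac{2\xi}{\lambda_1(t_1-\theta)},\qquad
 \lambda_1^2r=\frac1{t_1}-\frac1{t_1-\theta},\qquad
 \lambda_m^2s=\frac1{1-t_m}-\frac1{T-t_m}.
\]
\end{remark}

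From now on, subscripts $a,b_\ell,r,s$ denote partial derivatives.

\section{Jacobi's identity}\label{sec:jacobi}

Let $M$ be a square matrix of size $N+1$, and let $M^\circ$ be $M$ without its
last two rows and columns. For $\mu,\nu\in\{1,2\}$, let $D_{\mu\nu}$ be the
determinant of $M^\circ$ bordered by the $\mu$-th removed row and the $\nu$-th
removed column. Jacobi's identity states that
\begin{equation}\label{DJ}
 D_{11}D_{22}-D_{12}D_{21}=\det M^\circ\,\det M .
\end{equation}

\begin{proposition}\label{prop:jacobi}
For $1\leq\ell\leq p$,
\begin{align}
 (\ln\tau_n)_{ab_\ell}
   &=\frac{\tau_{n+e_\ell}\,\tau_{n-e_\ell}}{\tau_n^2},\label{J1}\\
 (\ln\tau_n)_{rb_\ell}&=(\ln\tau_n)_{ab_\ell}
   \Bigl(\ln\frac{\tau_{n+e_\ell}}{\tau_{n-e_\ell}}\Bigr)_a,\label{J2}\\
\intertext{and}
 (\ln\tau_n)_{sa}&=\sum_{\ell=1}^p(\ln\tau_n)_{ab_\ell}
   \Bigl(\ln\frac{\tau_{n+e_\ell}}{\tau_{n-e_\ell}}\Bigr)_{b_\ell}.\label{J3}
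\end{align}
\end{proposition}

\begin{proof}
Fix $\ell$ and write $b=b_\ell$, $\tau=\tau_n$, $\tau^\pm=\tau_{n\pm e_\ell}$.
Move block $\ell$ to the bottom. This multiplies $\tau^+$ and $\tau^-$ by the
same sign, so it does not affect the identities. On the entries of \eqref{tau},
$\pl/\pl a$ and $\pl/\pl r$ raise the column index $j$ by $1$ and by $2$, while
$\pl/\pl b$ raises $i$ by $1$ in block $\ell$ and kills the other rows. When a
determinant is differentiated, the terms with a repeated row or column vanish.

For a list $I$ of $N-1$, $N$ or $N+1$ column indices, let $[I]$ be the
determinant with these columns and with the rows of $\tau^-$, $\tau$ or
$\tau^+$ respectively. In size $N$, the derivative $\pl/\pl b$ just replaces
the last row $(\ell,n_\ell-1)$ by $(\ell,n_\ell)$. So for $I$ of length $N-1$,
identity \eqref{DJ} reads
\begin{equation}\label{W}
 [I,j]\,[I,k]_b-[I,k]\,[I,j]_b=[I]\,[I,j,k].
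\end{equation}
Let $A:=(0,\dots,N-2)$ and $B:=(0,\dots,N-3,N-1)$. Then $[A]=\tau^-$,
$[B]=\tau^-_a$ and
\[
 \tau=[A,N-1]=-[B,N-2],\qquad\tau_a=[A,N],\qquad\tau_r=X-Y,
\]
where $X:=[A,N+1]$ and $Y:=[B,N]$. Three cases of \eqref{W} are
\[
\begin{aligned}
 \tau\tau_{ab}-\tau_a\tau_b&=\tau^-\tau^+,\qquad&(I,j,k)&=(A,N-1,N),\\
 \tau X_b-X\tau_b&=\tau^-\tau^+_a,&(I,j,k)&=(A,N-1,N+1),\\
 \tau Y_b-Y\tau_b&=\tau^-_a\tau^+,&(I,j,k)&=(B,N-2,N).
\end{aligned}
\]
(If $N=1$ there is no list $B$, and the last line holds with $Y=\tau^-_a=0$.)
The first line is \eqref{J1}. The second minus the third is
$\tau^2(\ln\tau)_{rb}=\tau^-\tau^+_a-\tau^-_a\tau^+$, which gives \eqref{J2}.

For \eqref{J3}, denote by $s_\ell$ the copy of $s$ that occurs in block $\ell$,
so that $\pl/\pl s=\sum_\ell\pl/\pl s_\ell$. The pair $(b,s_\ell)$ acts on the
rows of the bottom block exactly as $(a,r)$ acts on the columns. The same
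argument, applied to the transposed matrices, therefore gives
$\tau^2(\ln\tau)_{s_\ell a}=\tau^-\tau^+_b-\tau^-_b\tau^+$. (The exceptional
case is now $n_\ell=1$, where $Y=\tau^-_b=0$.) Divide by $\tau^2$ and sum over
$\ell$.
\end{proof}

\section{Translations and dilations}\label{sec:affine}

\begin{proposition}\label{prop:affine}
For every $n$, the function $L:=\ln\BP_n$ satisfies, at $r=s=0$,
\begin{equation}\label{first}
 L_a=\pl_0L,\quad L_{b_\ell}=-\pl_\ell L,\quad
 L_r=aL_a-\vr_0L,\quad L_s=\dm\,aL_a-\vr_mL .
\end{equation}
Consequently, on $\LR$,
\begin{equation}\label{second}
 L_{ab_\ell}=-\pl_0\pl_\ell L,\qquad
 L_{rb_\ell}=(\vr_0-\dm)\pl_\ell L,\qquad
 L_{sa}=(\dm-\vr_m)\pl_0L .
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be a translation of $\BR^m$ or a dilation of one coordinate. In
\eqref{tau} with the windows $S\BE$, substitute $Sw$ for $w$. The monomials
$w_1^j$ and $w_m^i$ become polynomials of the same degrees, and row and column
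operations restore them. This costs a factor independent of $\BE$, which
cancels in \eqref{ratio} because $S\BR^m=\BR^m$. So \emph{replacing $\BE$ by
$S\BE$ has the same effect on $\BP_n$ as replacing $\Phi(w,b)$ by
$\Phi(Sw,b)$}. Terms of $\Phi$ that do not depend on $w$ cancel as well.

Translate by $h$ times the $k$-th column of $\J$. Up to terms independent of
$w$, this adds $hw_k$ to $\Phi$. For $k=1$ that is a shift of $a$ by $h$, and
for $k=m$ it is a shift of every $b_i$ by $h$. Hence
\[
 \sum_k\J_{1k}\pl_{E_k}L=L_a,\qquad\sum_k\J_{mk}\pl_{E_k}L=\sum_iL_{b_i},
\]
and by \eqref{ops} the first two formulas in \eqref{first} follow.

Now multiply $w_1$ by $e^h$. This multiplies $a$ and $c_1$ by $e^h$ (for $m=1$:
$a$ and all $b_i$), and it replaces $r=0$ by $(1-e^{2h})/2$. Differentiating at
$h=0$ gives
\[
 \vr_{E_1}L=aL_a+c_1\frac{\pl L}{\pl c_1}+\dm\vr_bL-L_r,
\]
which is the third formula. Multiplying $w_m$ by $e^h$ gives in the same way
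\[
 \vr_{E_m}L=\vr_bL+c_{m-1}\frac{\pl L}{\pl c_{m-1}}+\dm\,aL_a-L_s,
\]
which is the fourth.

To obtain \eqref{second}, differentiate the first and third formulas in
$b_\ell$, using $\pp{b_\ell}\vr_0=(\vr_0-\dm)\pp{b_\ell}$, and the fourth in
$a$. Then set $a=0$ and substitute the first two.
\end{proof}

\section{The PDE and its null vector}\label{sec:pde}

In this section everything is evaluated on $\LR$. Put
\[
 \psi_\ell:=\ln\frac{\BP_{n+e_\ell}}{\BP_{n-e_\ell}},\qquad
 \gamma_\ell:=-\frac{C_\ell}{n_\ell\J_{1m}}
 =-2\J_{mm}b_\ell+2\sum_{i\neq\ell}\frac{n_i}{b_\ell-b_i}.
\]

\begin{proposition}\label{prop:key}
One has $F_\ell=-n_\ell\J_{1m}\,\BP_{n+e_\ell}\BP_{n-e_\ell}/\BP_n^2$, and
\begin{equation}\label{key}
 H^{(2)}_\ell=-F_\ell\,\pl_0\psi_\ell,\qquad
 \sum_{\ell=1}^pH_\ell^{(1)}
 =\sum_{\ell=1}^pF_\ell\,(\gamma_\ell-\pl_\ell\psi_\ell).
\end{equation}
\end{proposition}

\begin{proof}
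From \eqref{Z},
\[
 (\ln Z_n)_{ab_\ell}=-n_\ell\J_{1m},\quad
 \Bigl(\ln\frac{Z_{n+e_\ell}}{Z_{n-e_\ell}}\Bigr)_a=-2\J_{1m}b_\ell,\quad
 \Bigl(\ln\frac{Z_{n+e_\ell}}{Z_{n-e_\ell}}\Bigr)_{b_\ell}=\gamma_\ell .
\]
Since $\tau_n=Z_n\BP_n$, formula \eqref{second} gives
$(\ln\tau_n)_{ab_\ell}=F_\ell$. With \eqref{first} applied to $n\pm e_\ell$,
Proposition \ref{prop:jacobi} becomes
\begin{align*}
 \tau_{n+e_\ell}\tau_{n-e_\ell}/\tau_n^2&=F_\ell,\\
 (\ln\tau_n)_{rb_\ell}&=F_\ell\,(\pl_0\psi_\ell-2\J_{1m}b_\ell),\\
 (\ln\tau_n)_{sa}&=\textstyle\sum_\ell F_\ell\,(\gamma_\ell-\pl_\ell\psi_\ell).
\end{align*}
These identities hold in particular for $\BE=\BR^m$, where $\tau_n=Z_n$,
$\psi_\ell=0$ and $F_\ell=-n_\ell\J_{1m}$. Dividing the first by its special
case gives the formula for $F_\ell$. Subtracting from the other two their
special cases, and using \eqref{second} on the left, gives
\begin{align*}
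 (\vr_0-\dm)\pl_\ell L
   &=F_\ell\,\pl_0\psi_\ell+2\J_{1m}b_\ell\,\pl_0\pl_\ell L,\\
 (\dm-\vr_m)\pl_0L
   &=\textstyle\sum_\ell F_\ell\,(\gamma_\ell-\pl_\ell\psi_\ell)
     -\sum_\ell C_\ell .
\end{align*}
This is \eqref{key}, because $\sum_\ell\kappa_\ell=1$ and
$\sum_\ell\pl_b^{(\ell)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Proposition \ref{prop:key} gives the formula for $F_\ell$, which is positive
since $\J_{1m}<0$. By definition,
$U_\ell=H^{(1)}_\ell/F_\ell+\pl_\ell\psi_\ell-\gamma_\ell$. The operators
$\pl_0$ and $\pl_\ell$ commute, since their coefficients depend only on $c$,
and $\pl_0\gamma_\ell=0$. So the two identities \eqref{key} give
\begin{equation}\label{two}
 U_\ell'=\pl_0\frac{H_\ell^{(1)}}{F_\ell}
        -\pl_\ell\frac{H_\ell^{(2)}}{F_\ell},
 \qquad\sum_{\ell=1}^pU_\ell F_\ell=0 .
\end{equation}
The second of these is \eqref{U} for $k=0$. If \eqref{U} holds for $k$, then by
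\eqref{G} and the first,
\[
 G_{k+1}=-\Bigl(\sum_\ell U_\ell F_\ell^{(k)}\Bigr)'
   +\sum_\ell U_\ell'F_\ell^{(k)}=-\sum_\ell U_\ell F_\ell^{(k+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{U}, the matrix in \eqref{PDE} annihilates the vector
$(U_1,\dots,U_p,1)^\top$, so its determinant is zero. The final condition holds
because the paths are continuous at $t=1$ and $\tilde E_m$ is closed. The
behaviour of $b_\ell$ and $c_{m-1}$ follows from \eqref{change}, since
$\lambda_m\sim\sqrt{2/(1-t_m)}$ while $\lambda_{m-1}$ has a finite positive
limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
We argue as in \cite{ADMV}. For $m=1$ we have $\vr_0=\vr_m=\vr$ and
$\pl_E\vr=(\vr+1)\pl_E$, so the definitions give
$\bar H^{(1)}_\ell=-H^{(1)}_\ell-\kappa_\ell H^{(2)}_\ell
+2\kappa_\ell b_\ell F_\ell$. Hence the new bracket equals the old one, which
is $\pl_E(-U_\ell)$ by \eqref{two}. The induction above now applies with
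$\pl_E$ and $-U_\ell$ in place of $\pl_0$ and $U_\ell$.
\end{proof}

\section{Examples}

\subsection{Paths returning to the origin}

Take $p=1$ and $b_1=0$. Then $\gamma_1=0$, and \eqref{key} reads
\[
 H^{(1)}_1/F_1=-\pl_1\psi_1,\qquad H^{(2)}_1/F_1=-\pl_0\psi_1 .
\]
In this case the PDE, which for $m=2$ is the equation for coupled matrices of
\cite{AM99}, says that the mixed derivatives $\pl_0\pl_1$ and $\pl_1\pl_0$ of
$\ln(\BP_{N+1}/\BP_{N-1})$ agree.

\subsection{A single particle}

Take in addition $N=m=1$ and $E=(-\infty,z]$. Then $\BP_1$ is the normal
distribution function, and $q:=(\ln\BP_1)_z$ satisfies $q_z=-zq-q^2$. One finds
$F_1=1+q_z$, $\BP_2=\BP_1^2F_1$ and $H^{(2)}_1=-H^{(1)}_1=q-zq_z$. Both
identities \eqref{key} reduce to $q-zq_z=q_{zz}+2q(1+q_z)$, which is the
derivative of the equation for $q$.

\section{Appendix: the determinant without windows}

We prove \eqref{Z}. For $r=s=0$, the Gaussian integral is
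\[
 g(a,b):=\int_{\BR^m}e^{\Phi(w,b)}dw
 =\sqrt{\det(-2\pi\J)}\;e^{-\frac12(\J_{11}a^2+2\J_{1m}ab+\J_{mm}b^2)} .
\]
Thus $\pl^jg/\pl a^j=Q_j(b)\,g$, where $Q_j$ is a polynomial in $b$ with
leading term $(-\J_{1m}b)^j$ and coefficients depending on $a$ and $c$. The
entry of $Z_n$ in row $(\ell,i)$ and column $j$ is the $i$-th $b$-derivative of
$Q_jg$ at $b_\ell$. By Leibniz' rule, row operations within each block replace
it by $g(a,b_\ell)\,Q_j^{(i)}(b_\ell)$. Column operations then replace $Q_j$ by
its leading term. Therefore
\[
 Z_n=(-\J_{1m})^{N(N-1)/2}\,\prod_{\ell=1}^pg(a,b_\ell)^{n_\ell}\,
 \det\Bigl(\frac{d^i\,b^j}{db^i}\Big|_{b=b_\ell}\Bigr)_{(\ell,i),\,j}.
\]
The last factor is the confluent Vandermonde determinant, whose value is
\[
 \prod_{\ell=1}^p\prod_{i=0}^{n_\ell-1}i!\ \prod_{i<j}(b_j-b_i)^{n_in_j}.
\]
This gives \eqref{Z}.

\end{document}
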